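\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}

\title[SW-LW interactions without cut-offs]{Short Wave-Long Wave Interactions in Large MHD Flows without Cut-offs in the Coupling}
\author{Claude}
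\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35Q55, 76N10, 76W05}
\keywords{Compressible MHD system, nonlinear Schr\"odinger equation, Lagrangian coordinates, vacuum}

\begin{document}

\begin{abstract}
We construct global finite energy solutions, for large data with vacuum, of the system that couples compressible magnetohydrodynamics with a cubic Schr\"odinger equation posed in the Lagrangian coordinates of the fluid. The interaction has arbitrary size and carries no cut-off. For interaction energies that are sublinear in the specific volume and have subcritical growth, we obtain weak solutions with an almost everywhere invertible Lagrangian transformation. At the endpoint, which is Benney's linear coupling, we obtain solutions up to two defect measures. These vanish at almost every time at which the vacuum has zero volume. They vanish identically if the pressure law contains a term that diverges at the vacuum, and this divergence may be arbitrarily slow. An example shows that, for the linear coupling and the $\gamma$-law, a defect can appear in the limit of vacuum-free data. We assume $\gamma>3/2$ in two dimensions and $\gamma\ge 9/5$ in three.
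\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a model for aurora type phenomena, in which short waves are carried by a compressible magnetohydrodynamic (MHD) flow. Our purpose is to solve the coupled equations for large data without truncating the interaction, up to and including the linear coupling of Benney's theory \cite{Be}. The equations are
\begin{align}
&\rho_t+\Div(\rho u)=0,\label{mass}\\
&(\rho u)_t+\Div(\rho u\otimes u)+\nabla(a\rho^\gamma)
 =\nabla W_v(1/\rho,|\psi\circ Y|^2)+\curl H\times H+\Div\mathbb S,\label{mom}\\
&H_t-\curl(u\times H)=-\nu\curl\curl H,\qquad \Div H=0,\label{ind}\\
&i\psi_t+\Delta_y\psi=|\psi|^2\psi+W_s(v,|\psi|^2)\psi.\label{nls}
\end{align}
Here $\rho$, $u$, $H$ are the density, the velocity and the magnetic field, and $\mathbb S=\lambda\Div u\,\mathrm{Id}+\mu(\nabla u+\nabla u^\top)$. The constants $a$, $\mu$, $\nu$ and $\mu_*:=\lambda+2\mu$ are positive. The wave function $\psi$ depends on the Lagrangian label $y=Y(t,x)$, which is constant along particle paths and is normalized by $dy=\rho\,dx$. The specific volume $v$ is defined by $v\circ Y=1/\rho$. The function $W(v,s)$ is the interaction energy, and the usual choice is $W=\alpha g(v)h(s)$.

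Dias and Frid \cite{DFr} introduced this kind of coupling in one dimension, and Marroquin \cite{Ma} treated planar MHD. Small smooth solutions in $\R^3$ were found by Frid, Pan and Zhang \cite{FPZ} and by Frid, Jia and Pan \cite{FJP}. The work closest to ours is that of Frid, Marroquin and Pan \cite{FMP}. They solve a regularized system with large data in a planar domain. They then show that its solutions converge to a solution of the \emph{decoupled} system, provided $\alpha\to0$ fast enough relative to the regularization. Later, Frid, Marroquin and Nariyoshi \cite{FMN} obtained large smooth solutions of the coupled system on the $2$-torus, for a bulk viscosity proportional to $\rho^\beta$ with $\beta>4/3$. Both papers assume that
\begin{equation}\label{cutoff}
\operatorname{supp}g'\text{ is compact in }(0,\infty),\qquad \operatorname{supp}h'\text{ is compact in }[0,\infty).
\end{equation}

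Under \eqref{cutoff} the interaction is bounded and exerts no force near the vacuum. This excludes all power laws. Without \eqref{cutoff}, the potential in \eqref{nls} may be singular. The total pressure
\[
p(v,s):=av^{-\gamma}-W_v(v,s)
\]
is then an unbounded, non-monotone perturbation of the $\gamma$-law. For the linear coupling $W=\kappa vs$, the energy bounds both coupling terms only in $L^1$, and both can concentrate as the density tends to zero.

Let us fix the setting. The fluid fills a smooth bounded domain $\Omega\subset\R^d$, and the labels fill a bounded open set $\cO\subset\R^d$. The fields $u$ and $H$ take values in $\R^3$, with $\partial_3=0$ if $d=2$. We take any $T>0$ and set $Q=(0,T)\times\Omega$, $Q_y=(0,T)\times\cO$. We assume
\begin{equation}\label{gamma}
d=2,\ \gamma>3/2,\qquad\text{or}\qquad d=3,\ \gamma\ge9/5 .
\end{equation}
Put $\theta=(2-\gamma)_+$ and $e(v)=av^{1-\gamma}/(\gamma-1)$. Let $q=3$ if $d=3$, and let $q\ge3$ be any fixed number if $d=2$. Thus $H^1_0(\cO)\subset L^{2q}(\cO)$.

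\begin{definition}
A function $W^0\in C^2((0,\infty)\times[0,\infty))$ is \emph{subcritical} if, for all $\epsilon>0$ and $k>1$,
\begin{gather}
|W^0|+v|W^0_v|+\sqrt s\,|W^0_s|\le\epsilon\big(v+v^{1-\gamma}+\min(1,v)^\theta s^q\big)+C_\epsilon,\label{W1}\\
W^0\ge-C(1+v)-\tfrac12e(v)-\tfrac14s^2,\label{W2}\\
|W^0_{vv}|\le C_k(1+s^q)\quad\text{for }1/k\le v\le k.\label{W3}
\end{gather}
\end{definition}

By Young's inequality, the following are subcritical:
\begin{itemize}
\item for $d=2$: $\alpha v^rs^j$, with $\alpha>0$, $1-\gamma<r<1$ and any $j\in\mathbb N$;
\item for $d=3$: $\alpha v^rs$, with $\alpha>0$ and $-7/15<r<2/3$;
\item $\alpha s\log v$, with any real $\alpha$;
\item $\alpha g(v)h(s)$, with any real $\alpha$ and $g,h\in C^2[0,\infty)$, provided $g'(v)\to0$ as $v\to\infty$ and $h$, $\sqrt s\,h'$ are bounded. This includes \eqref{cutoff}.
\end{itemize}
Throughout the paper
\begin{equation}\label{W}
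W=W^0+K,\qquad K(v,s)=\kappa vs+\Phi(v),\qquad \kappa\ge0,
\end{equation}
with $W^0$ subcritical. The function $\Phi\in C^2(0,\infty)$ is either identically zero or satisfies
\begin{equation}\label{Phi}
\Phi=0\text{ on }(0,1],\qquad 0\le v\Phi'\le C(v+\Phi),\qquad \lim_{v\to\infty}\Phi(v)/v=\infty .
\end{equation}
It changes the pressure law of the fluid to $a\rho^\gamma-\Phi'(1/\rho)$.

We impose $u|_{\partial\Omega}=0$ and $\psi|_{\partial\cO}=0$. The magnetic field lies in the space $\cV$ of solenoidal $H^1$ fields that vanish on $\partial\Omega$, as in \cite{FMP}. One may equally take the solenoidal $H^1$ fields tangent to $\partial\Omega$.

The data consist of $\rho_0\ge0$ in $L^\gamma(\Omega)$, a velocity $u_0$, a field $H_0$ in the $L^2$ closure of $\cV$, a function $\psi_0\in H^1_0(\cO)$, and an initial labelling. The labelling is a Borel map $x_0:\cO\to\Omega$, injective off a null set, that pushes $dy$ forward to $\rho_0\,dx$. Such maps exist whenever $|\cO|=\int\rho_0$. We write $y_0$ for the inverse and $v_0=1/(\rho_0\circ x_0)$. The energy is
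\[
E=\int_\Omega\tfrac12\big(\rho|u|^2+|H|^2\big)dx+\int_\cO\big(e(v)+W(v,|\psi|^2)+|\nabla\psi|^2+\tfrac12|\psi|^4\big)dy .
\]
We assume that its initial value $E_0$ is finite. When $\Phi\not\equiv0$ we also assume $\rho_0>0$ a.e. Finally, we set
\[
\fa(u,\varphi)=\int_\Omega(\mu\curl u\cdot\curl\varphi+\mu_*\Div u\,\Div\varphi)\,dx ,
\]
which is a coercive form on $H^1_0$.

\begin{definition}\label{defsol}
A \emph{finite energy weak solution} has the following properties.
\begin{enumerate}
\item[(a)] $\rho\in L^2(Q)\cap C_w([0,T];L^\gamma)$, $\rho u\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $u\in L^2(0,T;H^1_0)$, $H\in C_w([0,T];L^2)\cap L^2(0,T;\cV)$ and $\psi\in C([0,T];L^2)\cap L^\infty(0,T;H^1_0)$. The initial values are attained.
\item[(b)] There is a flow $X(t,y)=x_0(y)+\int_0^tu(\tau,X(\tau,y))\,d\tau$. For every $t$, the map $X(t)$ pushes $dy$ to $\rho(t)\,dx$ and has an a.e.\ inverse $Y(t)$. Moreover,
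\[
v:=1/(\rho\circ X)=v_0\exp\int_0^t\Div u\circ X\,d\tau .
\]
\item[(c)] Equations \eqref{mass}, \eqref{mom}, \eqref{nls} hold in the sense of distributions, and \eqref{ind} holds against test fields in $\cV$. The coupling terms are integrable, and $W_v$ is taken to be $0$ on $\{\rho=0\}$.
\item[(d)] $E(t)+\int_0^t\big(\fa(u,u)+\nu\|\curl H\|_2^2\big)d\tau\le E_0$ for a.e.\ $t$.
\end{enumerate}
A \emph{solution with defects} has in addition measures $\pi=\pi_t\,dt\ge0$ on $[0,T]\times\overline\Omega$ and $\sigma=\sigma_t\,dt$ on $Q_y$. Then $\nabla\pi$ is added to the right side of \eqref{mom}, $\sigma$ to the right side of \eqref{nls}, and the mass $\|\pi_t\|$ to $E(t)$.
\end{definition}

For subcritical $W$, the convention in (c) is the continuous extension of $W_v$ to $v=\infty$. By (b),
\begin{equation}\label{change}
\int_{\{\rho>0\}}f\,dx=\int_\cO v\,f\circ X\,dy,\qquad V(t):=|\{\rho(t)=0\}|=|\Omega|-\int_\cO v\,dy .
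\end{equation}

\subsection{Regularized problem}

An artificial viscosity in \eqref{mass} would destroy the particle paths, so we do not use one. We bound the divergence of the velocity and relax the inertia instead. For $n\in\mathbb N$ let
\[
\cC_n=\{\varphi\in H^1_0(\Omega):|\Div\varphi|\le n\},\qquad \cO_n=\{1/n\le v_0\le n\}.
\]
Choose increasing finite-dimensional spaces $\cV_n\subset\cV$ and $Z_n\subset C_c^\infty(\cO;\mathbb C)$ whose unions are dense in $\cV$ and, for the $C^1$ norm, in $C_c^\infty(\cO;\mathbb C)$. We take $Z_n$ so large that it contains some $\psi_{0n}$ with $\|\psi_{0n}-\psi_0\|_{H^1}\le1/n$. Let $H_{0n}$ be the $L^2$ projection of $H_0$ on $\cV_n$.

A field $u\in L^2(0,T;H^1_0)$ with bounded divergence has a unique regular Lagrangian flow $\Xi$ \cite{DL,Am}. This means that $\Xi$ solves the ODE for a.e.\ starting point and that $\Xi(t)_\#dx\le C\,dx$. Each $\Xi(t)$ is an a.e.\ invertible map of $\Omega$, with Jacobian $\exp\int_0^t\Div u\circ\Xi\,d\tau$. Given $u$ with values in $\cC_n$, we define
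\begin{equation}\label{lagr}
\begin{gathered}
X=\Xi\circ x_0,\qquad Y=y_0\circ\Xi^{-1},\qquad \rho\,dx=X_\#(\one_{\cO_n}dy),\\
v=v_0\exp\int_0^t\Div u\circ X\,d\tau .
\end{gathered}
\end{equation}
Thus $v=1/(\rho\circ X)$ on $\cO_n$. We then solve
\begin{align}
&w_t=n(u\circ X-w)\quad\text{on }\cO_n,\qquad w(0)=u_0\circ x_0,\label{regw}\\
&\textstyle\int H_t\cdot B+\nu\int\curl H\cdot\curl B=\int(u\times H)\cdot\curl B,\qquad B\in\cV_n,\label{regH}\\
&\textstyle i\int\psi_t\bar\varphi=\int\nabla\psi\cdot\nabla\bar\varphi+\int\big(|\psi|^2+\one_{\cO_n}W_s(v,|\psi|^2)\big)\psi\bar\varphi,\qquad\varphi\in Z_n,\label{regpsi}
\end{align}
for $w$, $H(t)\in\cV_n$ and $\psi(t)\in Z_n$, with $H(0)=H_{0n}$ and $\psi(0)=\psi_{0n}$. We set
\[
m=\rho\,w\circ Y,\qquad L=\curl H\times H,\qquad
P=\begin{cases}p(v,|\psi|^2)\circ Y&\text{on }\{\rho>0\},\\-\Lambda_n&\text{on }\{\rho=0\}.\end{cases}
\]
Here $\Lambda_n=0$ if $\Phi\equiv0$, and $\Lambda_n=(|\{\rho(0)=0\}|+1/n)^{-1/2}$ otherwise. The system is closed by requiring that, for a.e.\ $t$,
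\begin{equation}\label{VI}
u(t)\in\cC_n,\qquad\langle\cR,\varphi-u\rangle\le0\quad\text{for all }\varphi\in\cC_n,
\end{equation}
where
\[
\langle\cR,\varphi\rangle:=\int_\Omega\big(P\Div\varphi+L\cdot\varphi-n(\rho u-m)\cdot\varphi\big)dx-\fa(u,\varphi).
\]

\begin{theorem}\label{thmreg}
For every $n$, problem \eqref{lagr}--\eqref{VI} has a solution on $[0,T]$ with $u\in L^\infty(0,T;H^1_0)$. It satisfies $D:=\langle\cR,u\rangle\ge0$ and
\begin{equation}\label{energy}
E_n(t)+\int_0^t\Big(\fa(u,u)+\nu\|\curl H\|_2^2+n\|u\circ X-w\|^2_{L^2(\cO_n)}+D\Big)d\tau=E_n(0),
\end{equation}
where
\begin{multline*}
E_n=\int_{\cO_n}\big(\tfrac12|w|^2+e(v)+W(v,|\psi|^2)\big)dy+\int_\cO\big(|\nabla\psi|^2+\tfrac12|\psi|^4\big)dy\\
+\tfrac12\|H\|_2^2+\Lambda_n|\{\rho=0\}| .
\end{multline*}
\end{theorem}

We label these solutions by the subscript $n$. Our main results describe their limit, with $W$ held fixed.

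\begin{theorem}\label{thmsub}
Assume \eqref{gamma}, and let $W$ be subcritical. For all finite energy data, a subsequence of the regularized solutions converges to a finite energy weak solution of \eqref{mass}--\eqref{nls}. Along it,
\begin{gather*}
\rho_n\to\rho\ \text{in }L^\gamma(Q),\qquad u_n\wto u\ \text{in }L^2(0,T;H^1_0),\qquad H_n\to H\ \text{in }L^2(Q),\\
\psi_n\to\psi\ \text{in }C([0,T];L^2(\cO)),\qquad X_n\to X\ \text{in }C([0,T];L^1(\cO)),
\end{gather*}
and $\sup_t|v_n-v|\to0$ a.e.\ in $\cO$.
\end{theorem}

\begin{theorem}\label{thmlin}
Assume \eqref{gamma}, and let $W$ be as in \eqref{W}, for instance $W=\kappa vs$. Then the same convergences hold, and the limit is a solution with defects. Moreover:
\begin{enumerate}
\item[(i)] $\pi$ is singular with respect to $\rho\,dx\,dt$, and
\begin{equation}\label{sigmabound}
\|\sigma_t\|^2\le\kappa\|\pi_t\|\,V(t)\quad\text{for a.e.\ }t .
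\end{equation}
\item[(ii)] $\pi_t=0$ and $\sigma_t=0$ for a.e.\ $t$ such that $V(t)=0$.
\item[(iii)] If $\Phi$ satisfies \eqref{Phi}, then $V\equiv0$. Hence the limit is a finite energy weak solution.
\end{enumerate}
\end{theorem}

In (iii) the pressure law need only be changed below an arbitrarily small density, and $\Phi'$ may diverge arbitrarily slowly. The next result shows that linear growth in $v$ is a true threshold for compactness.

\begin{proposition}\label{propex}
Let $W=\kappa vs$ with $\kappa>0$, and let $\cO=(-1,1)^d$. There is a sequence of data with bounded energy such that $\inf\rho_{0n}>0$ for each $n$, $\rho_{0n}\to\rho_0$ in $L^\gamma$, $x_{0n}\to x_0$ a.e., and $u_0,H_0,\psi_0$ are fixed, with the following property. Take any corresponding solutions, either exact or with defects obeying \eqref{sigmabound}. Then $(\psi_n)$ is precompact in $C([0,T];L^2)$, and for each limit $\psi$ the distribution $i\psi_t+\Delta\psi-|\psi|^2\psi$ is a measure with nonzero singular part.
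\end{proposition}

\begin{remark}
Two questions remain open. First, for $W=\kappa vs$ and the pure $\gamma$-law we do not exclude the formation of vacuum, so we do not prove that the defects vanish. Second, \eqref{gamma} is narrower than the range $\gamma>1$ of the decoupled result in \cite{FMP}. It is also narrower than the ranges known for the fluid alone \cite{FNP,HW,LZ}. We need it to obtain $\rho\in L^2(Q)$, on which the Lagrangian transformation rests. For the pressure $a\rho^\gamma+\delta\rho^\beta$ of \cite[Theorem 1.2]{FMP}, with $\beta$ large, every $\gamma>1$ is covered, because the lower power can be absorbed in $W^0$.
\end{remark}

The proofs use the effective viscous flux of Hoff \cite{Ho} and Lions \cite{Li}, in the form developed in \cite{FNP}. The variance argument of Lemma~\ref{lemflow} comes from Vasseur, Wen and Yu \cite{VWY} and Novotn\'y and Pokorn\'y \cite{NP}. A bound on $\Div u$ appears in Feireisl, Liao and M\'alek \cite{FLM}, and a Lagrangian construction in Bresch, Mucha and Zatorska \cite{BMZ}. The relaxation \eqref{regw} is close in spirit to the time-delayed inertia of \cite{BKS}.

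Non-monotone and heterogeneous pressures were treated by Feireisl \cite{Fe}, Bresch and Jabin \cite{BJ}, and Bresch, Jabin and Wang \cite{BJW}. Those results do not cover a pressure that is bounded only in $L^1$. We apply Gronwall's lemma along each particle path instead, in two steps. The first step gives the convergence of the specific volumes. The second uses the sign of the concentration to exclude a fine mixture of fluid and vacuum.

Section~\ref{secreg} proves Theorem~\ref{thmreg}. Section~\ref{seclim} passes to the limit and proves Theorem~\ref{thmsub}. Section~\ref{seclin} proves Theorem~\ref{thmlin} and Proposition~\ref{propex}.

\section{Solving the regularized system}\label{secreg}

Densities and velocities are extended by zero outside $\Omega$. Let $u$ have bounded divergence, and let $\rho,X,Y$ be given by \eqref{lagr}. If $\beta(t,y)$ is absolutely continuous in $t$, with $\beta$ and $\beta_t$ square integrable, then differentiating $\int_{\cO_n}\beta\,\phi(t,X)\,dy$ gives
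\begin{equation}\label{transp}
b_t+\Div(bu)=\rho\,\beta_t\circ Y\quad\text{in }(0,T)\times\R^d,\qquad b=\rho\,\beta\circ Y .
\end{equation}
In particular, $b=B(\rho)\one_\Omega$ satisfies $b_t+\Div(bu)=(B(\rho)-\rho B'(\rho))\Div u$.

\subsection{Stability of the Lagrangian transformation}

\begin{lemma}\label{lemflow}
Let $u_n\wto u$ in $L^2(0,T;H^1_0)$, where each $u_n$ has bounded divergence. Let $\cO_n$ be any sets increasing to $\cO$, and define $X_n,Y_n,\rho_n$ by \eqref{lagr}. Suppose that $\sup_{n,t}\|\rho_n(t)\|_\gamma<\infty$ and that $\rho_n$ converges weakly to some $\rho\in L^2(Q)$. Then, along a subsequence, $\rho_n\to\rho$ in $C_w([0,T];L^\gamma)$ and $X_n\to X$ in $C([0,T];L^1(\cO))$. The limit $X$ satisfies Definition~\ref{defsol}(b).
\end{lemma}

\begin{proof}
Let $f_n\wto f$ weakly-$*$ in $L^\infty(\cO)$, and set $\eta_n=\rho_nf_n\circ Y_n$. By \eqref{transp}, $\rho_n$ and $\eta_n$ solve the continuity equation. Hence, along a subsequence, they converge in $C_w([0,T];L^\gamma)$ to $\rho$ and $\eta$, with $|\eta|\le C\rho$. Since $L^\gamma$ embeds compactly in $H^{-1}$, we have $\eta_nu_n\to\eta u$ and $\rho_nu_n\to\rho u$ in distributions. So $\rho$ and $\eta$ solve the continuity equation with velocity $u$.

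Both functions lie in $L^2(Q)$. The commutator lemma of \cite{DL} therefore shows that their spatial mollifications solve the same equation up to errors tending to $0$ in $L^1$. Consequently, if $G(0,0)=0$ and $G$ has a bounded continuous gradient on the cone $|\eta|\le C\rho$, then for every $t$
\begin{equation}\label{renorm}
\int_\Omega G(\rho,\eta)\,dx\Big|_0^t=\int_0^t\!\!\int_\Omega(G-\rho G_\rho-\eta G_\eta)\Div u\,dx\,d\tau .
\end{equation}
For $G=\eta^2/(\rho+\epsilon)$ the factor in parentheses is $O(\epsilon)$. Letting $\epsilon\to0$, we get
\begin{equation}\label{var}
\int_{\{\rho(t)>0\}}\frac{\eta(t)^2}{\rho(t)}\,dx=\int_\cO f^2\,dy\qquad\text{for every }t .
\end{equation}

Fix $t$, and let $f_n$ be the $j$-th component of $X_n(t)$, along any weakly convergent subsequence. Then $\eta(t)=x_j\rho(t)$. So \eqref{var} gives $\int f^2=\int x_j^2\rho(t)=\lim\int f_n^2$, and $f_n$ converges strongly. Also,
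\[
\|X_n(t)-X_n(t')\|_{L^1(\cO_n)}\le\Big|\int_{t'}^t\!\!\int_\Omega\rho_n|u_n|\Big|\le C|t-t'|^{1/2}.
\]
The Arzel\`a--Ascoli theorem yields $X_n\to X$ in $C([0,T];L^1(\cO))$, and $X(t)_\#dy=\rho(t)\,dx$.

From now on take $f_n=f$, so that $\eta(t)\,dx=X(t)_\#(f\,dy)$. Then $(\eta/\rho)\circ X(t)$ is the conditional expectation of $f$ given $X(t)$. By \eqref{var} it has the same $L^2$ norm as $f$, so it equals $f$. Choosing $f=y_j$ produces the inverse $Y(t)$.

Next, passing to the limit in $\int_{\cO_n}f(X_n(t)-x_0)\,dy=\int_0^t\int\eta_nu_n$ gives the integral equation for $X$. Finally, use \eqref{renorm} with $G=\eta B(\rho)$, where $B'\in C_c(0,\infty)$. Since $f$ is arbitrary,
\[
B(\rho\circ X)\big|_0^t=-\int_0^t(\rho B'(\rho)\Div u)\circ X\,d\tau .
\]
Now $\Div u\circ X\in L^1(Q_y)$, because $\rho\in L^2(Q)$. Letting $B\to\log$ with $|\rho B'|\le1$ gives the formula for $v$.
\end{proof}

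\subsection{Delayed approximations and their convergence}

\begin{proof}[Proof of Theorem~\ref{thmreg}]
Constants may depend on $n$ in this proof. We multiply $L$ and the right side of \eqref{regH} by $\chi(\|H\|_2^2)$. Here $\chi\in C_c^\infty(\R;[0,1])$ equals $1$ on an interval $[0,C_0]$, to be chosen at the end.

\emph{Step 1: the state and the velocity.}
For $u\in L^\infty(0,T;H^1_0)$ with values in $\cC_n$, equations \eqref{regw}--\eqref{regpsi} are ODEs with unique global solutions. Indeed, $\|\psi\|_2$ is conserved, and $\|H\|_2$ cannot increase when $\|H\|_2^2$ lies outside $\operatorname{supp}\chi$. The functions $v$ and $1/v$ on $\cO_n$, as well as $\rho$, $\psi$, $P$ and $\|L\|_{H^{-1}}$, are bounded independently of $u$. The state
\[
z[u]=(\rho,m,P,L)\in L^2\times L^2\times L^2\times H^{-1}
\]
at time $t$ depends only on the values of $u$ up to time $t$.

For a given state $z$, \eqref{VI} is a coercive variational inequality on a closed convex set containing $0$. It has a unique solution $\cU(z)$. Testing the inequalities with $0$ and with each other's solutions gives
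\begin{gather*}
\|\cU(z)\|_{H^1}\le C(\|m\|_2+\|P\|_2+\|L\|_{H^{-1}}),\\
\|\cU(z)-\cU(z')\|_{H^1}\le C(1+\|\cU(z')\|_{H^1})\|z-z'\| .
\end{gather*}

Define $u^j=0$ on $[0,1/j]$, and then successively $u^j(t)=\cU(z[u^j](t-1/j))$. By \eqref{regw}, $\|u^j(t)\|_{H^1}\le C+C\int_0^t\|u^j\|_2$. So a subsequence converges weakly-$*$ in $L^\infty(0,T;H^1_0)$ to some $u$ with values in $\cC_n$.

\emph{Step 2: strong convergence.}
Apply Lemma~\ref{lemflow} with all label sets equal to $\Omega$ and with the identity as labelling. The limit density is bounded, so the limit map is the regular Lagrangian flow $\Xi$ of $u$. Thus $\Xi^j(t)\to\Xi(t)$ in measure. The Jacobians are bounded above and below. Approximating $f\in L^2(\Omega)$ by continuous functions, we obtain
\[
\|f^j\circ\Xi^j-f\circ\Xi\|_2\le C\|f^j-f\|_2+o(1)
\]
for any sequence $f^j$. The same holds for the inverse flows, as one sees by composing with $\Xi^j$.

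Let $\delta(t)=\limsup_j\int_0^t\|u^j-u\|_{H^1}^2\,d\tau$. The last estimate and the formulas for $v$ and $w$ give
\[
\limsup_j\big(\|v^j(t)-v(t)\|^2_{L^2(\cO_n)}+\|w^j(t)-w(t)\|_{L^2(\cO_n)}^2\big)\le C\delta(t).
\]
Gronwall's lemma in \eqref{regH} and \eqref{regpsi} gives the same bound for $H^j-H$ and $\psi^j-\psi$. Composing with the inverse flows, we find
\[
\limsup_j\|z[u^j](t)-z[u](t)\|^2\le C\delta(t).
\]
Since time translations are continuous in $L^2$, Step 1 and Fatou's lemma yield
\[
\limsup_j\int_0^t\|u^j-\cU(z[u])\|^2_{H^1}\,d\tau\le C\int_0^t\delta\,d\tau .
\]
By weak lower semicontinuity, the same bound holds with $u$ in place of $u^j$. Hence $\delta(t)\le C\int_0^t\delta$. It follows that $\delta=0$ and $u=\cU(z[u])$.

\emph{Step 3: the energy.}
Taking $\varphi=0$ in \eqref{VI} gives $D\ge0$. By \eqref{regw},
\[
\frac{d}{dt}\int_{\cO_n}\frac{|w|^2}2\,dy+n\|u\circ X-w\|_{L^2(\cO_n)}^2=\int_\Omega(P\Div u+L\cdot u)\,dx-\fa(u,u)-D .
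\]
Since $v_t=v\Div u\circ X$ and $\int_\Omega\Div u=0$,
\[
\int_\Omega P\Div u\,dx=-\int_{\cO_n}(e'(v)+W_v)\,v_t\,dy-\Lambda_n\frac d{dt}|\{\rho=0\}| .
\]
Add \eqref{regH} with $B=H$, and twice the real part of \eqref{regpsi} with $\varphi=\psi_t$. This gives \eqref{energy}. By \eqref{W2} and $\int_{\cO_n}v\le|\Omega|$, identity \eqref{energy} bounds $\|H\|_2^2$ independently of $\chi$. If $C_0$ exceeds this bound, the cut-off is inactive.
\end{proof}

The set $\cC_n$ is symmetric, so \eqref{VI} implies
\begin{equation}\label{resid}
|\langle\cR,\varphi\rangle|\le\frac Dn\,\|\Div\varphi\|_\infty .
\end{equation}
Moreover, \eqref{transp} with $\beta=w$ gives the momentum equation
\begin{equation}\label{regmom}
\frac d{dt}\int_\Omega m\cdot\varphi=\int_\Omega\big(m\cdot(\varphi_t+u\cdot\nabla\varphi)+P\Div\varphi+L\cdot\varphi\big)-\fa(u,\varphi)-\langle\cR,\varphi\rangle .
\end{equation}
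By density, it holds for all $\varphi\in L^2(0,T;W^{1,3}_0)$ with $\varphi_t\in L^2(Q)$.

\section{Vanishing regularization}\label{seclim}

Throughout this section $W$ has the general form \eqref{W}. Constants are independent of $n$, and we pass to subsequences without comment. We write $s_n=|\psi_n|^2$.

First, $E_n(0)\to E_0$. For the term $W^0$ this follows from \eqref{W1} and Vitali's theorem. For the term $\kappa vs$ it follows from $\|\sqrt{v_0}(\psi_{0n}-\psi_0)\|_{L^2(\cO_n)}\le n^{-1/2}$. The last term of $E_n(0)$ tends to zero by the choice of $\Lambda_n$.

Now \eqref{energy}, together with \eqref{W1}, \eqref{W2} and \eqref{Phi}, gives
\begin{gather}
\sup_t\big(\|\rho_n\|_\gamma+\|m_n\|_{\frac{2\gamma}{\gamma+1}}+\|H_n\|_2+\|\psi_n\|_{H^1}+\|P_n\|_1\big)\le C,\label{bd1}\\
\sup_t\Big(\int_{\cO_n}\big(v_n+v_n^{1-\gamma}+K+v_nK_v\big)dy+\Lambda_n|\{\rho_n=0\}|\Big)\le C,\label{bd2}\\
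\|u_n\|_{L^2H^1}+\|H_n\|_{L^2H^1}+\|D_n\|_{L^1}+\sqrt n\,\|m_n-\rho_nu_n\|_{L^2L^{2\gamma/(\gamma+1)}}\le C.\label{bd3}
\end{gather}
Here $K$ and $K_v$ are evaluated at $(v_n,s_n)$. By \eqref{W1},
\begin{equation}\label{equi}
\one_{\cO_n}\big(|W^0|+v_n|W^0_v|+\sqrt{s_n}\,|W^0_s|\big)(v_n,s_n)\ \text{ is equi-integrable on }\cO,
\end{equation}
uniformly in $n$ and $t$.

The equations bound the time derivatives against each fixed smooth or Galerkin test function, apart from $\cR_n$. By \eqref{resid}, the contribution of $\cR_n$ is $O(1/n)$ in $L^1(0,T)$. The Arzel\`a--Ascoli and Rellich theorems therefore give
\begin{gather*}
\rho_n\to\rho\ \text{in }C_w([0,T];L^\gamma),\qquad m_n\to m\ \text{in }C_w([0,T];L^{2\gamma/(\gamma+1)}),\\
H_n\to H\ \text{in }C_w([0,T];L^2)\cap L^2(Q),\qquad\psi_n\to\psi\ \text{in }C([0,T];L^2).
\end{gather*}
We may also assume that $u_n\wto u$ in $L^2H^1_0$, that $H_n\wto H$ in $L^2H^1$, and that $P_n\wto\overline P$ as measures on $[0,T]\times\overline\Omega$. We write $s=|\psi|^2$.

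Since $2\gamma/(\gamma+1)>6/5$, the convergence of $\rho_n$ and $m_n$ is strong in $C([0,T];H^{-1})$. Hence $m=\rho u$, and $m_n\otimes u_n\wto m\otimes u$ and $L_n\wto L=\curl H\times H$ in $L^1(Q)$. The limit satisfies \eqref{mass} and \eqref{ind}, and it satisfies \eqref{regmom} with $P=\overline P$ and $\cR=0$.

\subsection{Integrability of the density}

Let $\cB$ be the Bogovskii operator, so that $\Div\cB b=b-\langle b\rangle$, where $\langle b\rangle$ is the mean over $\Omega$. For $1<r<\infty$ it satisfies \cite{GHH}
\[
\|\cB b\|_{W_0^{1,r}}\le C\|b\|_r,\qquad\|\cB\Div f\|_r\le C\|f\|_r ,
\]
where $f$ is extended by zero before the divergence is taken.

\begin{lemma}\label{lemint}
\begin{enumerate}
\item[(i)] Let $1/r=1/3-1/(2\gamma)$. Suppose that $B\in C^1[0,\infty)$ satisfies $|B(\rho)|+\rho|B'(\rho)|\le C\one_J(\rho)$ for some interval $J$. Put $A_n(t)=|\{x\in\Omega:\rho_n(t,x)\in J\}|$. Then
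\[
\int_\Omega P_nB(\rho_n)\,dx=N_n'+M_n+R_n ,
\]
where $\|R_n\|_{L^1(0,T)}\le C/n$, $|N_n|\le CA_n^{1/r}$, and
\[
|M_n|\le C(1+\|u_n\|_{H^1}+\|H_n\|_{H^1})A_n^{1/r}.
\]
\item[(ii)] $\limsup_n\|\min(\rho_n,k)\|_{L^2(Q)}\le C$, with $C$ independent of $k$.
\item[(iii)] The sequence $\one_{\cO_n}v_n^{1-\gamma}$ is equi-integrable on $Q_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=B(\rho_n)$, $c=(B(\rho_n)-\rho_nB'(\rho_n))\Div u_n$ and $\varphi=\cB b$. From \eqref{transp} and \eqref{regmom},
\begin{equation}\label{bog}
\begin{split}
\int P_nb={}&\frac d{dt}\int m_n\cdot\varphi-\int m_n\cdot\Theta+\langle b\rangle\int P_n\\
&+\fa(u_n,\varphi)-\int L_n\cdot\varphi+\langle\cR_n,\varphi\rangle,
\end{split}
\end{equation}
where $\Theta=\cB c-\cB\Div(bu_n)+u_n\cdot\nabla\varphi$.

(i) Since $r>3$, we have $\|\varphi\|_\infty+\|\nabla\varphi\|_r\le CA_n^{1/r}$. Since $(\gamma-1)/(2\gamma)=1/6+1/r$, the H\"older and Sobolev inequalities give
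\[
\|\Theta\|_{2\gamma/(\gamma-1)}\le C\|u_n\|_{H^1}A_n^{1/r}.
\]
Take $N_n=\int m_n\cdot\varphi$ and $R_n=\langle\cR_n,\varphi\rangle$. The claim follows from \eqref{resid} and \eqref{bd1}--\eqref{bd3}.

(ii) We may assume $\gamma<2$. Take $B(\rho)=\min(\rho,k)^\theta$. This is allowed because, for each $n$, the positive values of $\rho_n$ lie in a compact subset of $(0,\infty)$. We have $|c|\le b|\Div u_n|$, and $b$ is bounded in $L^\infty L^{r_0}$ uniformly in $k$, where $r_0=\gamma/\theta>3$.

Integrate \eqref{bog} over $(0,T)$. The term with $\cR_n$ is $O(k^\theta/n)$. By the estimate of $\Theta$ in (i) and by \eqref{bd3}, replacing $m_n$ by $\rho_nu_n$ in $\iint m_n\cdot\Theta$ costs at most $C_kn^{-1/2}$. Let $q_0=2\gamma/(2\gamma-3)$. Then $1/\gamma+2/q_0+1/r_0=1$, and $H^1\subset L^{q_0}$ by \eqref{gamma}. So $\Theta$ is bounded in $L^2L^{r_1}$ with $1/r_1=1/q_0+1/r_0$, while $\rho_nu_n$ is bounded in the dual space. The other terms are bounded because $\|\varphi\|_\infty+\|\nabla\varphi\|_2\le C$. Thus $\limsup_n\iint P_nb\le C$, independently of $k$.

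By \eqref{W1} with $\epsilon=a/2$, and since $b\le\rho_n^\theta$, on $\{\rho_n>0\}$ we have
\[
P_nb\ge\frac a2\rho_n^\gamma b-C\big(\rho_n^\theta+\rho_n^{1+\theta}+\rho_n\,(s_n^q+s_n)\circ Y_n\big)-K_v(v_n,s_n)\circ Y_n .
\]
The subtracted terms are bounded in $L^1$, since $1+\theta\le\gamma$. As $\rho_n^\gamma b\ge\min(\rho_n,k)^2$, this proves (ii).

(iii) Let $k\ge2$. Apply (i) with $0\le B\le1$, $B=0$ on $[0,k/2]$ and $B=1$ on $[k,\infty)$. Then $A_n\le Ck^{-\gamma}$, so
\[
a\iint_{\{v_n<1/k\}}v_n^{1-\gamma}\,dy\,dt\le Ck^{-\gamma/r}+\frac Cn+\iint_{\{v_n<2/k\}}\big(v_n|W^0_v|+\kappa s_n\big)dy\,dt ,
\]
where all integrals are restricted to $y\in\cO_n$. The last domain has measure $O(k^{1-\gamma})$, and the integrand there is equi-integrable by \eqref{equi}. Hence the left side tends to zero as $n\to\infty$ and then $k\to\infty$.
\end{proof}

The weak limits of $\min(\rho_n,k)$ tend to $\rho$ in $L^1$ as $k\to\infty$. So (ii) gives $\rho\in L^2(Q)$, and Lemma~\ref{lemflow} applies. We now have $X_n\to X$, and the maps $Y$ and $v=1/(\rho\circ X)$ are as in Definition~\ref{defsol}(b).

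\subsection{The effective viscous flux along particle paths}

Set $F_n=P_n-\mu_*\Div u_n$ and $F=\overline P-\mu_*\Div u$. The limit $F$ is only a measure, so the usual identity needs some care. We denote spatial mollification by $b^\omega$.

\begin{lemma}\label{lemflux}
Let $\partial_tb_n+\Div(b_nu_n)=c_n$ in $(0,T)\times\R^d$, where $b_n$ and $c_n$ vanish outside $Q$. Suppose that $b_n\wto b$ weakly-$*$ in $L^\infty$ and that $c_n$ is bounded in $L^2$. Then, for $\phi\in C_c^\infty(Q)$,
\[
\lim_{n\to\infty}\iint\phi\,b_nF_n\,dx\,dt=\lim_{\omega\to0}\langle F,\phi\,b^\omega\rangle .
\]
\end{lemma}

\begin{proof}
We may assume $c_n\wto c$. Then $b_n\to b$ in $C_w([0,T];L^r)$ for all finite $r>1$, and $b_t+\Div(bu)=c$. Let $\cA=\nabla\Delta^{-1}$ on $\R^d$. Then $\cA b_n\to\cA b$ uniformly on $\overline Q$.

Test \eqref{regmom} with $\phi\cA b_n$. Its divergence is uniformly bounded, so $\cR_n$ contributes $O(1/n)$. We obtain
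\begin{align*}
-\iint\phi b_nF_n={}&\iint\big(F_n\nabla\phi+\phi L_n+m_n(\phi_t+u_n\cdot\nabla\phi)\big)\cdot\cA b_n\\
&-\mu\iint\curl u_n\cdot(\nabla\phi\times\cA b_n)+\iint\phi\,m_n\cdot\cA c_n\\
&+\iint u_n\cdot\big((\nabla\cA b_n)(\phi m_n)-b_n\cA\Div(\phi m_n)\big)+O(1/n).
\end{align*}
The first two integrals converge because $\cA b_n$ converges uniformly. The third converges because $m_n\to m$ in $L^2H^{-1}$ and $\phi\cA c_n\wto\phi\cA c$ in $L^2H^1_0$.

For the last integral we use \cite[Lemma 3.4]{FNP}. It states that if $f_n\wto f$ in $L^{r_1}$ and $g_n\wto g$ in $L^{r_2}$, with $1/r_1+1/r_2=1/r<1$, then
\[
f_n\,\partial_i\cA_jg_n-g_n\,\partial_i\cA_jf_n\wto f\,\partial_i\cA_jg-g\,\partial_i\cA_jf\quad\text{in }L^r .
\]
We apply this at each fixed $t$, with $6/5<r<2\gamma/(\gamma+1)$. The factor multiplying $u_n$ then converges strongly in $L^2H^{-1}$. Thus the right side tends to the same expression formed with the limit functions. Call it $\mathcal I$.

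Now test the limit momentum equation with $\phi\cA b^\omega$. This field and its spatial derivatives are continuous, and $\partial_tb^\omega=c^\omega-\Div(bu)^\omega$. As $\omega\to0$, we have $\cA b^\omega\to\cA b$ uniformly and $\nabla\cA b^\omega\to\nabla\cA b$ in every $L^r(Q)$, $r<\infty$. Also $(bu)^\omega\to bu$ in $L^2L^6$ and $c^\omega\to c$ in $L^2$. Therefore $-\langle F,\phi b^\omega\rangle\to\mathcal I$.
\end{proof}

We now transfer this identity to the labels. Put
\[
\ell_n=\log v_n,\qquad G_n^k=\{y\in\cO_n:\sup_t|\ell_n(t,y)|\le k\},\qquad k\in\mathbb N .
\]
Since $\partial_t\ell_n=\Div u_n\circ X_n$, we have $\int_0^T\int_{G_n^k}|\partial_t\ell_n|^2\le Ce^k$.

\begin{lemma}\label{lemlag}
Let $\beta_n$ vanish for $y\notin G_n^k$. Suppose that $\beta_n\wto\beta$ weakly-$*$ in $L^\infty(Q_y)$ and that $\partial_t\beta_n$ is bounded in $L^2(Q_y)$. For $0\le\zeta\in C_c^\infty(0,T)$, set
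\[
I_n=\iint\zeta\beta_n\big(p(v_n,s)-\mu_*\partial_t\ell_n\big)\,dy\,dt .
\]
\begin{enumerate}
\item[(i)] If $\beta=0$, then $I_n\to0$.
\item[(ii)] If $\beta\ge0$ and $F\le f\,dx\,dt$ with $f\in L^1(Q)$, then
\[
\limsup_nI_n\le\iint\zeta\beta\,f\circ X\,dy\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{transp}, $b_n=\rho_n\beta_n\circ Y_n$ satisfies the hypotheses of Lemma~\ref{lemflux}. Because $X_n\to X$ strongly, its weak limit is $b=\rho\,\beta\circ Y$. For $\eta\in C_c^\infty(\Omega;[0,1])$,
\[
\iint\zeta\eta\,b_nF_n\,dx\,dt=\iint\zeta\,\eta(X_n)\,\beta_n\big(p(v_n,s_n)-\mu_*\partial_t\ell_n\big)dy\,dt .
\]
The integrands on the right are equi-integrable, by \eqref{equi} and the definition of $G_n^k$. Up to $o(1)$, we may therefore replace $s_n$ by $s$ and $\eta(X_n)$ by $\eta(X)$. By Lemma~\ref{lemflux}, the limit of the left side is $0$ in case (i), and is at most $\iint\zeta\eta\,bf$ in case (ii). Finally let $\eta\uparrow1$. By equi-integrability, the resulting error tends to zero uniformly in $n$.
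\end{proof}

\subsection{Strong convergence of the specific volumes}

\begin{lemma}\label{lemconv}
There is a function $\ell(t,y)$, absolutely continuous in $t$, such that $\sup_t|\ell_n-\ell|\to0$ for a.e.\ $y$.
\end{lemma}

\begin{proof}
Suppose that $y\in\cO_n\setminus G_n^k$ and $|\log v_0(y)|\le k/2$. Then $\int_0^T|\partial_t\ell_n|\one_{\{|\ell_n|\le k\}}dt\ge k/2$. On the other hand,
\[
\int_0^T\!\!\int_{\cO_n}|\partial_t\ell_n|\one_{\{|\ell_n|\le k\}}\,dy\,dt\le\|\min(\rho_n,e^k)\|_{L^2(Q)}\|\Div u_n\|_{L^2(Q)} .
\]
By Lemma~\ref{lemint}(ii),
\[
\limsup_n|\cO\setminus G_n^k|\le\epsilon_k:=|\{|\log v_0|>k/2\}|+C/k,
\]
and $\epsilon_k\to0$.

Fix $k$. Let $\chi_n=\one_{G_n^k}\wto\chi$ and $S=\{\chi\ge1/2\}$, so that $|\cO\setminus S|\le2\epsilon_k$. Define $\bar\ell$ on $(0,T)\times S$ by $\chi_n\ell_n\wto\chi\bar\ell$ in $L^2(S;H^1(0,T))$. Then $|\bar\ell|\le k$ and $\bar\ell(0)=\log v_0$. Let $Z$ be the weak limit of $\chi_n(\ell_n-\bar\ell)^2$ in the same space. It satisfies $Z\ge0$ and $Z(0)=0$.

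For a measurable set $A\subset S$, the functions $\beta_n=\one_A\chi_n(\ell_n-\bar\ell)$ converge weakly to zero. So $\iint\zeta\beta_n\partial_t\bar\ell$ and $\iint\zeta\beta_np(e^{\bar\ell},s)$ both tend to zero. Lemma~\ref{lemlag}(i) then gives
\begin{align*}
\frac{\mu_*}2\int_0^T\!\!\int_A\zeta\,\partial_tZ&=\lim_n\mu_*\iint\zeta\beta_n\partial_t\ell_n
=\lim_n\iint\zeta\beta_n\big(p(e^{\ell_n},s)-p(e^{\bar\ell},s)\big)\\
&\le C_k\int_0^T\!\!\int_A\zeta\,(1+s^q)Z ,
\end{align*}
where the last step uses \eqref{W3}. As $A$ and $\zeta$ are arbitrary, $\partial_tZ\le C_k(1+s^q)Z$ a.e. For a.e.\ $y$, the function $s^q(\cdot,y)$ is integrable in time. Gronwall's lemma thus gives $Z=0$.

So $\chi_n(\ell_n-\bar\ell)\to0$ in $L^2((0,T)\times S)$. By the bound on the time derivatives, $\chi_n\sup_t|\ell_n-\bar\ell|\to0$ in $L^2(S)$. Take a diagonal subsequence in $k$. Then, for every $\delta>0$ and every $k$,
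\[
\limsup_{n,n'\to\infty}|\{y:\sup_t|\ell_n-\ell_{n'}|>\delta\}|\le4\epsilon_k .
\]
Hence $\ell_n$ is Cauchy in measure with values in $C[0,T]$, and a subsequence converges a.e.\ to some $\ell$. On $G^k=\{y:\sup_t|\ell|<k\}$ we have $\chi_n\to1$ a.e. It follows that $\chi_n\partial_t\ell_n\wto\partial_t\ell$ in $L^2((0,T)\times G^k)$. The sets $G^k$ exhaust $\cO$ up to a null set.
\end{proof}

Put $\bar v=e^\ell$. Lemma~\ref{lemconv} does not yet say that $\bar v=v$, because the fluid could be finely interspersed with vacuum. We measure this by the volume fraction $\vartheta=\bar v/v$. For $B\in C_c(0,\infty)$ and continuous $\phi$,
\begin{align*}
\iint B(\rho_n)\phi\,dx\,dt&=\int_0^T\!\!\int_{\cO_n}v_nB(1/v_n)\,\phi(t,X_n)\,dy\,dt\\
&\longrightarrow\iint_{\{\rho>0\}}\big(\vartheta B(1/\bar v)\big)\circ Y\,\phi\,dx\,dt .
\end{align*}
Letting $B\uparrow1$ shows that $\vartheta\le1$.

Next, write $P_n=P_n^0-\Pi_n$. Here $\Pi_n=K_v(v_n,s_n)\circ Y_n$ on $\{\rho_n>0\}$, and $\Pi_n=\Lambda_n$ on $\{\rho_n=0\}$. In the label variables, $P^0_n\,dx$ becomes $(av_n^{1-\gamma}-v_nW^0_v)\,dy$. This is equi-integrable by Lemma~\ref{lemint}(iii) and \eqref{equi}. We apply Vitali's theorem to this part, and Fatou's lemma to $\Pi_n\ge0$. The result is
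\begin{equation}\label{Pbar}
\overline P=\one_{\{\rho>0\}}\big(\vartheta\,p(\bar v,s)\big)\circ Y-\pi,\qquad\pi\ge0 ,
\end{equation}
where the first term is integrable. By \eqref{bd2}, $\pi=\pi_t\,dt$ with $\|\pi_t\|\le C$. If $K=0$, then $\pi=0$. Let $\pi^a$ be the density of the absolutely continuous part of $\pi$.

\begin{lemma}\label{lemvac}
We have $\bar v=v$, and $\pi^a=0$ a.e.\ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Since $\pi\ge0$, we may use Lemma~\ref{lemlag}(ii) with
\[
f=\one_{\{\rho>0\}}(\vartheta p(\bar v,s))\circ Y-\pi^a-\mu_*\Div u .
\]
Take $\beta_n=\one_{A\cap G_n^k}$, where $A\subset G^k$ is measurable. Then $\beta_n\to\one_A$ a.e. Recall that $\Div u\circ X=\partial_t\log v$. As $A$, $\zeta$ and $k$ are arbitrary, we obtain
\[
p(\bar v,s)-\mu_*\partial_t\ell\le\vartheta\,p(\bar v,s)-\pi^a\circ X-\mu_*\partial_t\log v\quad\text{a.e.\ in }Q_y .
\]
The function $\xi=\log v-\ell=-\log\vartheta$ is nonnegative, absolutely continuous in $t$, and zero at $t=0$. It satisfies
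\[
\mu_*\partial_t\xi+\pi^a\circ X\le(1-e^{-\xi})\,|p(\bar v,s)|\le\xi\,|p(\bar v,s)| .
\]
For a.e.\ $y$, the function $\bar v(\cdot,y)$ stays in a compact subset of $(0,\infty)$. By \eqref{W1}, $p(\bar v,s)$ is then integrable in time. Gronwall's lemma gives $\xi=0$, and therefore $\pi^a\circ X=0$.
\end{proof}

\subsection{Conclusion}

We have shown that $\sup_t|v_n-v|\to0$ a.e. By Lemma~\ref{lemint}(iii),
\[
\iint\rho_n^\gamma\,dx\,dt=\int_0^T\!\!\int_{\cO_n}v_n^{1-\gamma}\,dy\,dt\longrightarrow\iint\rho^\gamma\,dx\,dt ,
\]
so $\rho_n\to\rho$ in $L^\gamma(Q)$. Identity \eqref{Pbar} becomes
\[
\overline P=P-\pi,\qquad P=\one_{\{\rho>0\}}\,p(v,s)\circ Y .
\]
This is \eqref{mom} with defect $\pi$.

By \eqref{equi}, $\one_{\cO_n}W^0_s(v_n,s_n)\psi_n\to W_s^0(v,s)\psi$ in $L^1(Q_y)$. The cubic term converges in $L^1(Q_y)$ as well. By \eqref{bd2}, $\kappa\one_{\cO_n}v_n\psi_n$ is bounded in $L^\infty(0,T;L^1)$. We write its weak limit as $\kappa v\psi+\sigma$, with $\sigma=\sigma_t\,dt$. Passing to the limit in \eqref{regpsi} gives \eqref{nls} with defect $\sigma$.

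It remains to pass to the limit in \eqref{energy}, after discarding the nonnegative terms that come from the regularization. The kinetic energy $\int|m_n|^2/(2\rho_n)$, the magnetic energy, the Dirichlet integral and the dissipation are weakly lower semicontinuous. The term $W^0$ converges for every $t$, by \eqref{equi}. Fatou's lemma applies to $e$, $K$ and $|\psi_n|^4$. This proves Definition~\ref{defsol}(d).

If $\Phi\equiv0$, then
\[
\int_{\cO_n}K(v_n,s_n)\,dy=\int_\Omega\Pi_n\,dx\wto\int_\cO K(v,s)\,dy+\|\pi_t\|\quad\text{in }\mathcal D'(0,T).
\]
Integrating \eqref{energy} against $\zeta\ge0$ then gives (d) with $\|\pi_t\|$ added. If $\Phi\not\equiv0$, we show in the next section that $\pi=0$.

When $K=0$ both defects vanish. This proves Theorem~\ref{thmsub}. \qed

\section{The linear coupling}\label{seclin}

\subsection{The defects and the vacuum}

\begin{proof}[Proof of Theorem~\ref{thmlin}]
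(i) The singularity of $\pi$ is part of Lemma~\ref{lemvac}. To prove \eqref{sigmabound}, write $v_n=\min(v_n,k)+(v_n-k)_+$, and note that $\one_{\cO_n}\min(v_n,k)\psi_n$ converges in $L^1(Q_y)$. Let $I\subset(0,T)$ be an open interval. Since $\int_{\cO_n}v_n\le|\Omega|$, formula \eqref{change} gives
\[
\limsup_{k\to\infty}\limsup_{n\to\infty}\int_I\int_{\cO_n}(v_n-k)_+\le\int_IV\,dt .
\]
The definition of $\pi$, with Fatou's lemma for the term $v_n\Phi'(v_n)$, gives
\[
\limsup_{k\to\infty}\limsup_{n\to\infty}\kappa\int_I\int_{\cO_n}(v_n-k)_+s_n\le\int_I\|\pi_t\|\,dt .
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\int_I\|\sigma_t\|\,dt\Big)^2\le\kappa\int_I\|\pi_t\|\,dt\int_IV\,dt .
\]
Shrinking $I$ to a Lebesgue point yields \eqref{sigmabound}.

(ii) Choose $B_\delta$ with values in $[0,1]$, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$, and with $\rho|B_\delta'|\le C$. The functions $\one_{\cO_n}v_np(v_n,s_n)(1-B_\delta(1/v_n))$ are equi-integrable and converge in measure. Therefore
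\[
\int_\Omega P_nB_\delta(\rho_n)\,dx\wto\int_\Omega PB_\delta(\rho)\,dx-\|\pi_t\|\quad\text{in }\mathcal D'(0,T).
\]
Apply Lemma~\ref{lemint}(i) with $J=[0,\delta]$. We may assume that $\rho_n\to\rho$ a.e. Then $\limsup_nA_n(t)\le V_\delta(t):=|\{\rho(t)\le\delta\}|$ for a.e.\ $t$. Let $\Gamma\in L^2(0,T)$ be a weak limit of $C(1+\|u_n\|_{H^1}+\|H_n\|_{H^1})$. Taking weak limits, we find
\[
\int_\Omega PB_\delta(\rho)\,dx-\|\pi_t\|=N_\delta'+M_\delta,\qquad|N_\delta|\le CV_\delta^{1/r},\quad|M_\delta|\le\Gamma V_\delta^{1/r}.
\]
Now let $\delta\to0$. Since $P\in L^1(Q)$ vanishes on $\{\rho=0\}$, we obtain
\[
-\|\pi_t\|=N'+M,\qquad|N|\le CV^{1/r},\quad|M|\le\Gamma V^{1/r}.
\]
Thus $N\in H^1(0,T)$, and $N=M=0$ a.e.\ on $\{V=0\}$. The derivative of a Sobolev function vanishes a.e.\ on its zero set. So $\|\pi_t\|=0$ for a.e.\ $t\in\{V=0\}$. By \eqref{sigmabound}, $\sigma_t=0$ there too.

(iii) Here $\rho_0>0$ a.e., so $\Lambda_n\to\infty$. By \eqref{bd2}, $|\{\rho_n(t)=0\}|\to0$, that is, $\int_{\cO_n}v_n(t)\,dy\to|\Omega|$. Also by \eqref{bd2}, $\int_{\cO_n}\Phi(v_n(t))\,dy\le C$. Since $\Phi$ is superlinear, $\one_{\cO_n}v_n(t)$ is equi-integrable. Hence $\int_\cO v(t)\,dy=|\Omega|$, and $V(t)=0$ for every $t$. Now apply (ii).
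\end{proof}

\subsection{Concentration of the potential}

\begin{proof}[Proof of Proposition~\ref{propex}]
Take a ball $U\Subset\Omega$, and set $c=|\cO|/|\Omega\setminus U|$ and $\rho_0=c\one_{\Omega\setminus U}$. Let $x_0$ be any labelling for $\rho_0$. For $n\ge4$ put
\[
S_n=(-1/n,1/n)\times(-1/4,1/4)^{d-1}.
\]
Let $x_{0n}=x_0$ off $S_n$. On $S_n$, let $x_{0n}$ be an isomorphism of measure spaces onto $U\cup x_0(S_n)$, with constant density. Then
\[
v_{0n}=\frac1c+\frac{|U|}{|S_n|}\one_{S_n},\qquad\int_\cO v_{0n}\,dy=|\Omega| .
\]
Take $u_0=H_0=0$, and take $\psi_0\in C_c^\infty(\cO)$ equal to $1$ on $(-1/2,1/2)^d$. These data converge as stated, and their energies are bounded.

Consider any corresponding solutions. By Definition~\ref{defsol}(b), $\|\partial_t\sqrt{v_n}\|_2\le\frac12\|\Div u_n\|_2$. The energy inequality therefore gives
\[
\|\sqrt{v_n(t)}-\sqrt{v_{0n}}\|_2\le C\sqrt t .
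\]
By \eqref{change} and \eqref{sigmabound}, $V_n(t)\le C\sqrt t$ and $\|\sigma_{n,t}\|\le Ct^{1/4}$.

The functions $\psi_n$ are bounded in $L^\infty H^1_0$, and $\partial_t\psi_n$ is bounded in $L^\infty H^{-2}$. So $(\psi_n)$ is precompact in $C([0,T];L^2)$. In particular, $\|\psi_n(t)-\psi_0\|_2\to0$ as $t\to0$, uniformly in $n$. The trace inequality on the hyperplanes $\{y_1=\mathrm{const}\}$ gives
\[
\|\sqrt{v_{0n}}f\|_2^2\le C\|f\|_2\|\nabla f\|_2\quad\text{for }f\in H^1_0(\cO).
\]
Consequently, for a.e.\ $t$,
\begin{align*}
\|v_n\psi_n-v_{0n}\psi_0\|_1\le{}&\|\sqrt{v_n}-\sqrt{v_{0n}}\|_2\big(\|\sqrt{v_n}\psi_n\|_2+\|\sqrt{v_{0n}}\psi_n\|_2\big)\\
&+|\Omega|^{1/2}\|\sqrt{v_{0n}}(\psi_n-\psi_0)\|_2\le\epsilon(t),
\end{align*}
where $\epsilon(t)\to0$ as $t\to0$, independently of $n$.

Let $\varsigma$ be the uniform probability measure on $\Sigma=\{0\}\times(-1/4,1/4)^{d-1}$. Then $v_{0n}\psi_0\,dy\wto c^{-1}\psi_0\,dy+|U|\varsigma$. For any limit $\psi$, the distribution $i\psi_t+\Delta\psi-|\psi|^2\psi$ is the weak limit of the measures $\kappa v_n\psi_n+\sigma_n$. On $(0,t_0)\times\cO$, it differs from $\kappa(c^{-1}\psi_0\,dy+|U|\varsigma)\,dt$ by $o(t_0)$ in total variation. For small $t_0$ it therefore charges the Lebesgue null set $(0,t_0)\times\Sigma$.
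\end{proof}

\end{document}
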